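\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\Pol}{\mathcal O}
\newcommand{\id}{\iota}
\newcommand{\LL}{L_\infty(\G)}
\newcommand{\LT}{L_2(\G)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\esc}{esc}
\allowdisplaybreaks

\begin{document}

\title[Quantum group Martin boundaries as crossed products]
{Quantum group Martin boundaries as crossed products, and unbounded harmonic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalantar, Neufang and Ruan identified the bounded operators on $\LT$ that are harmonic for a quantum probability measure $\mu$ with the von Neumann crossed product of the Poisson boundary of $\mu$. For the transient random walks on discrete quantum groups studied by Izumi and Neshveyev--Tuset, we lift this theorem to the $C^*$-level and remove the boundedness assumption. The Martin compactification of the extended walk is the reduced crossed product of that of $\mu$. Every positive harmonic operator, bounded or not, comes from a unique positive functional on this crossed product concentrated on the minimal boundary, and $\mu$ need not have mass one. The main step is to show that all such walks converge to the boundary, which solves a problem of Neshveyev and Tuset (2004).
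\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The boundary theory of random walks has a measurable side and a topological side. The Poisson boundary accounts for the bounded harmonic functions. The Martin boundary accounts for all positive ones, and by the convergence theorem of Doob and Hunt it carries the Poisson boundary as a measure class (see \cite{Hunt}, \cite[\S 24]{W}). For quantum groups the measurable side is much better understood.

On that side, Poisson boundaries of discrete quantum groups were introduced by Izumi \cite{I}. Convolution by a state $\mu$ on a locally compact quantum group $\G$ extends to a Markov operator $\Theta(\mu)$ on $\B(\LT)$ \cite{JNR}. Kalantar, Neufang and Ruan \cite{KNR} proved that the two Poisson boundaries are related by
\begin{equation}\label{knr}
\h_{\Theta(\mu)}\cong\G\ltimes\h_\mu ,
\end{equation}
following Izumi \cite{II} and Jaworski--Neufang \cite{JN} in the case of groups. Later work treats contractive measures \cite{SS} and, under the approximation property, families of measures (see \cite{AKT}, \cite{CDK}). All of these results concern bounded harmonic operators.

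On the topological side, Neshveyev and Tuset \cite{NT}, building on work of Biane \cite{B}, defined the Martin boundary of a transient random walk on a discrete quantum group. They showed that every positive harmonic element has a representing functional on it. They also formulated the problem of \emph{convergence to the boundary}, whose solution identifies the Poisson boundary with a weak closure of the Martin boundary. The two boundaries have been compared for the duals of $SU_q(2)$ and of the free orthogonal and unitary quantum groups (\cite{NT}, \cite{VV}, \cite{VVe}, \cite{MN}). Jordans \cite{J} proved convergence for the dual of $SU_q(2)$ and showed that it is invariant under monoidal equivalence. As far as we know, the general case has remained open.

In this paper we develop the topological side for $\Theta(\mu)$. Our main result (Theorem \ref{main}) identifies the cone of \emph{all} positive $\Theta(\mu)$-harmonic operators with a face of the cone of positive functionals on the reduced crossed product of the Martin compactification. The bounded operators in (\ref{knr}) correspond to the smaller face generated by one state (Corollary \ref{bounded}). We work in the setting of \cite{NT}: the quantum group is discrete, and $\mu$ is a generating transient combination of quantum traces. This is narrower than the setting of \cite{KNR}, but it includes every generating transient measure on a countable group. We do not assume that $\mu$ has mass one.

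The difficulty is convergence to the boundary, which we prove in general (Theorem \ref{conv}). Hunt's classical argument \cite{Hunt} reverses time at a last exit and counts downcrossings of the Martin kernel. Here the values of the kernel at different times do not commute, so there are no crossings to count. We condition on the sequence of intertwiners followed by the walk, and obtain a Hilbertian pseudometric along each such path. Jumps in this pseudometric occur at stopping times of the reversed chain. They can therefore be counted as in the usual jump inequality for martingales (cf.\ \cite{PX}).

We now fix notation; see \cite{NTbook} and \cite{NT} for the standard facts used. Let $\G$ be a discrete quantum group whose compact dual has a countable set $I$ of classes of irreducible representations. We write $0$ for the trivial class, $\bar s$ for the conjugate of $s$, and $N_{st}^r$ for the multiplicity of $r$ in $s\otimes t$. Choose unitary representatives $u^s=[u^s_{ij}]\in\B(H_s)\otimes\Pol$, where $\Pol$ is the $*$-algebra of matrix coefficients. Then $\LL$ consists of the bounded families $x=(x_s)$ with $x_s\in\B(H_s)$, and $\Gamma(x)V=Vx_r$ for every intertwiner $V:H_r\to H_s\otimes H_t$. We also use unbounded families, and identify central families with functions on $I$. The minimal central projections are denoted by $p_s$, and the algebra of finitely supported families by $c_{00}$.

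The Woronowicz matrices $Q_s$ satisfy $\Gamma(Q)=Q\otimes Q$. We take $Q_s$ diagonal, with eigenvalues $q_i$, and put
\[
d_s=\Tr Q_s,\qquad D_s=Q_s/d_s,\qquad \phi_s=\Tr(D_s\,\cdot\,).
\]
The partial trace $\id\otimes\phi_t$ maps intertwiners $U\otimes t\to U'\otimes t$ to intertwiners $U\to U'$. The counit is $\phi_0$, and the left Haar weight is $\varphi=\sum_s d_s^2\phi_s$. We have
\begin{equation}\label{fusion}
\phi_s\star\phi_t=\sum_r m_{st}^r\phi_r,\qquad m_{st}^r=\frac{N_{st}^rd_r}{d_sd_t},\qquad d_t^2m_{st}^r=d_r^2m_{\bar sr}^t .
\end{equation}
If $N_{st}^r\ne0$ then $d_t/d_s\le d_r\le d_sd_t$. In particular, $s\otimes t$ has at most $d_s^2$ irreducible summands.

We realize $\LT$ as the GNS space of the Haar state of $\Pol$, with cyclic vector $\Omega$ and modular operator $\nabla$. Thus $L_\infty(\hat\G)=\Pol''$. The vectors $u^s_{ij}\Omega$ form an orthogonal basis, with $\|u_{ij}^s\Omega\|^2=q_i^{-1}/d_s$, and $p_s$ projects onto their span for fixed $s$. On $\D=\Pol\Omega$ we have
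\begin{equation}\label{comm}
(1\otimes x)u^s=u^s\,\Gamma(x),\qquad \nabla^\alpha u^s_{ij}=(q_iq_j)^\alpha u^s_{ij}\nabla^\alpha\quad(\alpha\in\mathbb R).
\end{equation}
The right fundamental unitary implements an injective normal $*$-homomorphism $\tilde\Gamma$ on $\B(\LT)$, which extends $\Gamma$ and maps $a\in L_\infty(\hat\G)$ to $a\otimes1$.

Throughout, $\mu=\sum_t\mu(t)\phi_t$, where $\mu(t)\ge0$ and $\sum_t\mu(t)<\infty$. We write $\mu^n=\sum_t\mu^n(t)\phi_t$ for its convolution powers. We assume that $\mu$ is \emph{generating} and \emph{transient}, that is,
\[
0<g(s):=\sum_{n\ge0}\mu^n(s)<\infty\qquad(s\in I).
\]
Put $\gamma_n(s)=\mu^n(s)/d_s^2$, $\gamma=\sum_n\gamma_n$ and $\check\mu=\sum_t\mu(\bar t)\phi_t$. The map $\Phi_\mu=(\id\otimes\mu)\Gamma$ preserves the centre. Since $\Phi_{\phi_t}(p_0)=d_t^{-2}p_{\bar t}$, we have $\Phi_{\check\mu}^n(p_0)=\gamma_n$. The \emph{Martin kernel} of \cite{NT} (where the opposite coproduct is used) is
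\[
K(y)=\gamma^{-1}\sum_{n\ge0}\Phi_{\check\mu}^n(y)\qquad(y\in c_{00}).
\]
Each $y\in c_{00}$ equals $(f\otimes\id)\Gamma(p_0)$ for a finitely supported functional $f$, and then
\begin{equation}\label{kappa}
\Phi^n_{\check\mu}(y)=(f\otimes\id)\Gamma(\gamma_n),\qquad K(y)=(f\otimes\id)(\kappa),\qquad \kappa:=\Gamma(\gamma)(1\otimes\gamma^{-1}).
\end{equation}
On the $r$-isotypic part of $H_s\otimes H_t$, the operator $\kappa$ is the scalar $\gamma(r)/\gamma(t)$. If $\mu^n(s)>0$, then $\mu^n(s)g(t)m_{st}^r\le g(r)$. Hence $\gamma(t)\le \mu^n(s)^{-1}d_s^2\gamma(r)$ whenever $N_{st}^r\neq0$. Applying this to $\bar s$ as well, we see that $\kappa_s=(p_s\otimes1)\kappa$ is a positive invertible element of $\B(H_s)\otimes\LL$. The \emph{Martin compactification} $\M_\mu\subseteq\LL$ is the $C^*$-algebra generated by the self-adjoint spaces $c_{00}$ and $K(c_{00})$. It is separable, and it contains $1=K(p_0)$.

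Let $S$ be the antipode. Strong left invariance of $\varphi$ and (\ref{kappa}) give $\varphi(x\Phi^n_{\check\mu}(y))=(fS\otimes\mu^n)\Gamma(x)$ for $x\in c_{00}$. Comparing with the case $n=0$ yields the duality of \cite{NT}:
\begin{equation}\label{dual}
\varphi(\Phi^n_\mu(x)y)=\varphi(x\Phi^n_{\check\mu}(y))\qquad(x,y\in c_{00}).
\end{equation}
Summing over $n$, we get
\begin{equation}\label{green}
\sum_n\varphi(\Phi^n_\mu(x)y)=\sum_s g(s)\phi_s(xK(y)).
\end{equation}
In particular, $K_s:=d_s^{-2}K(p_s)$ is the function $K_s(r)=g(r)^{-1}\sum_tg(t)m_{st}^r$, and $\sum_s\mu(s)K_s\le1$.

Finally, $\Theta(\mu)$ is the unique normal $L_\infty(\hat\G)$-bimodule map on $\B(\LT)$ that extends $\Phi_\mu$ \cite{JNR}. We have
\begin{equation}\label{theta}
\langle\Theta(\phi_t)(T)a\Omega,a\Omega\rangle=d_t^{-2}\Tr(T\,a\nabla p_t\,a^*)\qquad(a\in\Pol).
\end{equation}
Indeed, it suffices to take $a=1$ and a rank one operator $T=bp_0c^*$ with $b,c\in\Pol$. The left side is then $d_t^{-2}\langle p_{\bar t}\,c^*\Omega,b^*\Omega\rangle=d_t^{-2}\langle\nabla p_tb\Omega,c\Omega\rangle$, as required.

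The right side of (\ref{theta}) involves only the compression of $T$ to a finite-dimensional subspace of $\D$. So it defines $\Theta(\phi_t)T$ for every sesquilinear form $T$ on $\D$, and the relation $\Theta(\phi_s)\Theta(\phi_t)=\sum_rm_{st}^r\Theta(\phi_r)$ persists. We write $T[\zeta]=T(\zeta,\zeta)$. By a \emph{positive harmonic operator} we mean a positive form $T$ on $\D$, not necessarily bounded, such that
\[
(\Theta(\mu)T)[\zeta]:=\sum_t\mu(t)\,(\Theta(\phi_t)T)[\zeta]=T[\zeta]\qquad(\zeta\in\D).
\]
For a countable group, these are the positive definite kernels which satisfy $T(x,y)=\sum_t\mu(t)T(xt,yt)$.

\section{The Martin boundary in $\B(\LT)$ and positive harmonic operators}

Put $\mathbf g=\nabla\gamma$, an invertible operator on $\D$. By (\ref{theta}), the Green functional $\sum_n\langle\Theta(\mu)^n(\,\cdot\,)a\Omega,b\Omega\rangle$ has density $a\mathbf gb^*$. Dividing by the density at the origin, we obtain the Martin kernel of $\Theta(\mu)$:
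\[
\mathbf K(a,b)=\mathbf g^{-1/2}a\,\mathbf g\,b^*\mathbf g^{-1/2}=Z(a)Z(b)^*,\qquad Z(a):=\mathbf g^{-1/2}a\,\mathbf g^{1/2}\qquad(a,b\in\Pol).
\]
By (\ref{comm}), $(q_iq_j)^{1/2}Z(u^s_{ij})$ is the $(i,j)$ entry of
\begin{equation}\label{polar}
(1\otimes\gamma^{-1/2})u^s(1\otimes\gamma^{1/2})=u^s\kappa_s^{-1/2}.
\end{equation}
So $Z$ is a unital algebra homomorphism from $\Pol$ to $\B(\LT)$. We define the \emph{Martin compactification} $\M_{\Theta(\mu)}$ to be the $C^*$-algebra generated by the compact operators and all $\mathbf K(a,b)$. The first assertion below is from \cite{NT}.

\begin{proposition}\label{cross}
The coproduct restricts to an action of $\G$ on $\M_\mu$. The algebra $\M_{\Theta(\mu)}$ is the closed span of $\Pol\M_\mu$, and also of $Z(\Pol)\M_\mu$. Hence $\tilde\Gamma$ restricts to an isomorphism
\[
\M_{\Theta(\mu)}\cong\G\ltimes_r\M_\mu=\overline{\operatorname{span}}\,(\Pol\otimes1)\Gamma(\M_\mu).
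\]
Moreover, $Z(\Pol)K(c_{00})$ lies in the linear span of the operators $\mathbf K(a,b)$.
\end{proposition}

\begin{proof}
The cocycle identity $(\id\otimes\Gamma)(\kappa)=(\Gamma\otimes\id)(\kappa)(1\otimes\kappa^{-1})$ and the invariance of $c_{00}$ show that $(p_s\otimes1)\Gamma(\M_\mu)\subseteq\B(H_s)\otimes\M_\mu$. By (\ref{comm}), the closed span of $\Pol\M_\mu$ is therefore a $C^*$-algebra. It contains the rank one operators $ap_0b^*$, and by (\ref{polar}) it equals the closed span of $Z(\Pol)\M_\mu$. So it contains $\M_{\Theta(\mu)}$.

Conversely, $Z(a)=\mathbf K(a,1)$, so (\ref{polar}) is the polar decomposition of an invertible element of $\B(H_s)\otimes\M_{\Theta(\mu)}$. Hence $u^s$ and $\kappa_s$ have entries in $\M_{\Theta(\mu)}$, and the two algebras agree.

The inverse $R$ of (\ref{polar}) has entries in $Z(\Pol)$, and $RR^*=\kappa_s$. This gives the last claim.
\end{proof}

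We turn to convergence. Fix a function $h\ge0$ on $I$ with $\Phi_\mu h=h$ and $h(0)=1$. It is strictly positive because $\mu$ is generating. The Doob transform $P(x)=h^{-1}\Phi_\mu(hx)$ is a Markov operator on $\LL$, and we first decompose it along paths.

For $s,t\in I$ with $\mu(t)>0$, decompose $H_s\otimes H_t$ into irreducibles by means of isometric intertwiners $V_e:H_r\to H_s\otimes H_t$ with orthogonal ranges. We regard $e$ as an edge from $s$ to $r$. With $(\epsilon_j)$ the basis of $H_t$, set
\[
\pi(e)=\frac{\mu(t)d_rh(r)}{d_sd_th(s)},\qquad L_{e,j}\zeta=\Big(\frac{q_jd_s}{d_r}\Big)^{1/2}V_e^*(\zeta\otimes\epsilon_j)\quad(\zeta\in H_s).
\]
The operator $(\id\otimes\phi_t)(V_eV_e^*)$ is a scalar, and $V_e^*(Q_s\otimes Q_t)V_e=Q_r$. It follows that
\begin{equation}\label{kraus}
\sum_jL_{e,j}^*L_{e,j}=1,\qquad\sum_jL_{e,j}D_sL_{e,j}^*=D_r .
\end{equation}
Thus $F_e(x)=\sum_jL_{e,j}^*xL_{e,j}$ is a unital completely positive map from $\B(H_r)$ to $\B(H_s)$, and $\phi_sF_e=\phi_r$. Moreover $P(x)_s=\sum_e\pi(e)F_e(x_r)$, where $e$ runs over the edges leaving $s$ and $r$ is the endpoint of $e$.

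For a path $w=(e_1,\dots,e_l)$ from $s$ to $r$, let $F_w=F_{e_1}\cdots F_{e_l}$. Its Kraus operators $L_J=L_{e_l,j_l}\cdots L_{e_1,j_1}$ again satisfy (\ref{kraus}). By the Schwarz inequality, $F_w$ is a contraction for the inner products $\langle x,x'\rangle_s=\phi_s(x'^*x)$. We denote its adjoint by $F_w^\dagger$. For $x\in\LL$ define $\delta_w(x)\ge0$ by
\begin{equation}\label{delta}
\begin{split}
\delta_w(x)^2&=\sum_J\big\|(x_rL_J-L_Jx_s)D_s^{1/2}\big\|_{HS}^2\\
&=\|x_r\|_r^2+\|x_s\|_s^2-2\operatorname{Re}\langle F_wx_r,x_s\rangle_s .
\end{split}
\end{equation}
This is a seminorm in $x$, bounded by $2\|x\|$. The second expression gives
\begin{equation}\label{two}
\|F_wx_r-x_s\|_s\le\delta_w(x),\qquad\|x_r-F_w^\dagger x_s\|_r\le\delta_w(x).
\end{equation}

Now run the classical chain which starts at $0$ and chooses its edges with probabilities $\pi$. Let $X_n$ be its position and $w(m,n)$ its path between times $m\le n$. Write $\delta_{m,n}=\delta_{n,m}=\delta_{w(m,n)}$. The law of $X_n$ is $\mu^nh$, so the chain is transient with Green function $gh$. We put
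\[
\omega_n=\phi_0P^n=\E\,\phi_{X_n}=\varphi(\,\cdot\,h\gamma_n).
\]
Along each trajectory, $(m,n)\mapsto\delta_{m,n}(x)$ is a \emph{pseudometric}. To see this, fix $N$, and let $L'_{J'}$ and $L''_{J''}$ be the Kraus operators of $w(0,m)$ and $w(m,N)$. The families $v_m=(L''_{J''}\,x_{X_m}L'_{J'})_{J',J''}$, for $m\le N$, lie in one direct sum of Hilbert--Schmidt spaces. By (\ref{kraus}), $\|v_m-v_n\|=\delta_{m,n}(x)$.

\begin{proposition}\label{cauchy}
For every $x\in\M_\mu$, almost surely $\delta_{m,n}(x)\to0$ as $m,n\to\infty$.
\end{proposition}

\begin{proof}
We first treat $k=K(y)$, where $0\le y\in c_{00}$. Let $\Lambda_0$ consist of $0$ and the support of $y$. For an edge $e$ from $s$ to $r$ put
\[
\check\pi(e)=\frac{g(s)h(s)\pi(e)}{g(r)h(r)}.
\]
The sum of $\check\pi(e)$ over the edges ending at $r$ is $1$ if $r\ne0$, and is $1-1/g(0)$ if $r=0$. By (\ref{dual}), for $y'\in c_{00}$ we have
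\[
d_r^2h(r)\,\Phi_{\check\mu}(y')_r=\sum_s\sum_{e:s\to r}d_s^2h(s)\pi(e)F_e^\dagger(y'_s).
\]
By monotone convergence this also holds for $y'=\gamma k$. Since $\gamma k=y+\Phi_{\check\mu}(\gamma k)$, we obtain
\begin{equation}\label{back}
k_r=\sum_s\sum_{e:s\to r}\check\pi(e)F_e^\dagger(k_s)\qquad(r\notin\Lambda_0).
\end{equation}

Consider the chain $(Y_n)$ which starts at an arbitrary point, crosses edges backwards with probabilities $\check\pi$, and stops on reaching $\Lambda_0$. For $m\le n$, let $\check w(m,n)$ be the path from $Y_n$ to $Y_m$ formed by the edges it has crossed. By (\ref{back}), $F^\dagger_{\check w(m,n)}(k_{Y_n})$ is a bounded martingale in $n\ge m$. Optional sampling and (\ref{delta}) give, for bounded stopping times $\sigma\le\sigma'$,
\begin{equation}\label{pyth}
\E\,\delta_{\check w(\sigma,\sigma')}(k)^2=\E\,\phi_{Y_{\sigma'}}(k^*k)-\E\,\phi_{Y_\sigma}(k^*k).
\end{equation}
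Fix $\varepsilon>0$. Let $\sigma_0=0$, and let $\sigma_{i+1}$ be the first $n>\sigma_i$ with $\delta_{\check w(\sigma_i,n)}(k)>\varepsilon$. Apply (\ref{pyth}) to consecutive times $\min(\sigma_i,N)$, sum over $i$, and let $N\to\infty$. This shows that the expected number of finite $\sigma_i$ with $i\ge1$ is at most $\|k\|^2/\varepsilon^2$.

Call a segment $w$ of a path a \emph{jump} if $\delta_w(k)>2\varepsilon$. By the triangle inequality, if $\check w(m,n)$ is a jump then some $\sigma_i$ lies in $(m,n]$. So the maximal number of non-overlapping jumps of the backward chain has expectation at most $\|k\|^2/\varepsilon^2$.

We now reverse time. Let $\Lambda\supseteq\Lambda_0$ be finite, and let $\tau$ be the time of the last visit of $(X_n)$ to $\Lambda$. For $r\in\Lambda$, let $\esc(r)$ be the probability that the chain started at $r$ never returns to $\Lambda$, and put $\esc=0$ off $\Lambda$. Extend $\pi$ and $\check\pi$ multiplicatively to paths. A given path $w$ from $0$ to $r$ equals $w(0,\tau)$ with probability
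\[
\pi(w)\esc(r)=g(r)h(r)\esc(r)\,\check\pi(w)/g(0).
\]
Hence $X_\tau$ has law $gh\esc$. Given $X_\tau$, the path $w(0,\tau)$ read backwards is a trajectory of the $\check\pi$-chain, which can die only at $0$. So the bound $\|k\|^2/\varepsilon^2$ applies to the jumps of $(X_n)$ between its last visit to $\Lambda_0$ and time $\tau$. As $\Lambda$ increases to $I$, $\tau$ increases to $\infty$. By monotone convergence, the maximal number of non-overlapping jumps of $(X_n)$ is almost surely finite. Since $\varepsilon$ is arbitrary, the claim holds for $k$, and so for all of $K(c_{00})$.

For elements of $c_{00}$ the claim follows from transience. The first expression in (\ref{delta}) gives
\[
\delta_w(xx')\le\|x\|\,\delta_w(x')+\|Q^{-1/2}x'Q^{1/2}\|\,\delta_w(x).
\]
The matrix units of $c_{00}$ are eigenvectors of $\operatorname{Ad}Q$. So are the entries of $\kappa_s$, because $\kappa$ commutes with $Q\otimes Q$. Thus the claim passes to the algebra they generate, and then to its norm closure $\M_\mu$.
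\end{proof}

Let $\h_P$ be the Poisson boundary of $P$, that is, its space of fixed points in $\LL$ with the Choi--Effros product $z\circ z'=\lim_nP^n(zz')$ \cite{I}. On $\h_P$ we have $\phi_0=\omega_n$ for all $n$, so $\phi_0$ is a faithful normal state there. Write $\|x\|_{\omega_n}^2=\omega_n(x^*x)$. For $z\in\h_P$, these numbers increase to $\|z\|_2^2:=\phi_0(z^*\circ z)$.

For $x\in\LL$ put $\osc_m(x)=\sup_{n\ge m}(\E\,\delta_{m,n}(x)^2)^{1/2}$. By Proposition \ref{cauchy} and bounded convergence, $\osc_m(x)\to0$ for $x\in\M_\mu$. Averaging (\ref{two}) over paths gives, for $n\ge m$ and $x,z\in\LL$,
\begin{gather}
\|P^{n-m}x-x\|_{\omega_m}\le\osc_m(x),\label{a}\\
|\omega_n(z^*x)-\omega_m(P^{n-m}(z)^*x)|\le\osc_m(x)\,\|z\|_{\omega_n}.\label{b}
\end{gather}

\begin{theorem}[Convergence to the boundary]\label{conv}
For $x\in\M_\mu$ the strong limit $\Pi(x)=\lim_nP^n(x)$ exists. The map $\Pi:\M_\mu\to\h_P$ is a unital $*$-homomorphism which vanishes on $c_{00}$ and has weak* dense range. For $z\in\h_P$ and $y\in c_{00}$,
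\begin{equation}\label{poisson}
\phi_0\big(z\circ\Pi K(y)\big)=\lim_n\omega_n(zK(y))=\varphi(zhy).
\end{equation}
\end{theorem}

\begin{proof}
For $j\le m$, the Schwarz inequality gives $\|P^{m-j}x\|_{\omega_j}\le\|x\|_{\omega_m}$, and each $\phi_s$ is dominated by a multiple of some $\omega_j$. So $P^n(x)\to0$ in every block for $x$ in the left ideal $\mathcal N=\{x:\|x\|_{\omega_n}\to0\}$. This ideal contains $c_{00}$ by transience. In the same way, (\ref{a}) shows that for $x\in\M_\mu$ the bounded sequence $P^n(x)$ converges in every block, and that $x-\Pi(x)\in\mathcal N$. For $x,x'\in\M_\mu$ we then have
\[
x'x-\Pi(x')\Pi(x)=x'(x-\Pi x)+(x'-\Pi x')\Pi(x)\in\mathcal N+\mathcal N^*.
\]
Hence $\Pi$ is a $*$-homomorphism. We also get $\phi_0(z\circ\Pi x)=\lim_n\omega_n(zx)$ for $z\in\h_P$.

To compute this limit for $k=K(y)$, note that $F_{w(m,n)}(z_{X_n})$ is a bounded martingale in $n\ge m$, and so converges almost surely. By (\ref{two}),
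\[
\big|\phi_{X_n}(zk)-\phi_{X_m}\big(F_{w(m,n)}(z_{X_n})\,k\big)\big|\le\|z\|\,\delta_{m,n}(k).
\]
By Proposition \ref{cauchy}, $\phi_{X_n}(zk)$ therefore converges almost surely. So $\lim_n\omega_n(zk)$ may be computed along the last exit times $\tau$ from finite sets $\Lambda$ increasing to $I$. By (\ref{green}),
\[
\E\,\phi_{X_\tau}(zk)=\sum_rg(r)h(r)\esc(r)\phi_r(zk)=\sum_n\varphi\big(P^n(z\esc)\,hy\big).
\]
For $s\in\Lambda$, the block $\sum_nP^n(z\esc)_s$ is the expectation of $F_{w(0,\tau)}(z_{X_\tau})$ for the chain started at $s$. By martingale convergence it tends to $z_s$ as $\Lambda$ increases to $I$. Since $y$ has finite support, (\ref{poisson}) follows.

Finally, let $x\in\M_\mu$ satisfy $QxQ^{-1}=cx$. Then $\omega_n(xz)=c\,\omega_n(zx)$, and so $\phi_0(\Pi x\circ z)=c\,\phi_0(z\circ\Pi x)$ for all $z\in\h_P$. Thus $\Pi x$ is an eigenvector of the modular group of $\phi_0$. Such elements $x$ generate $\M_\mu$. By Takesaki's theorem there is a $\phi_0$-preserving conditional expectation $E$ from $\h_P$ onto the weak* closure of $\Pi(\M_\mu)$. Applying (\ref{poisson}) to $z-E(z)$ gives $z=E(z)$.
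\end{proof}

Suppose that $\mu$ is a state and $h=1$. Let $j_n$ be the iterated coproduct of $\LL$ into the first $n$ factors of the infinite tensor power of $(\LL,\mu)$. By (\ref{delta}), $\|j_n(x)-j_m(x)\|_2^2=\E\,\delta_{m,n}(x)^2$. So $j_n(x)$ converges for every $x\in\M_\mu$. Together with (\ref{poisson}), this is convergence to the boundary in the sense of \cite{NT} and \cite{J}.

We need two approximation results, for the uniqueness and the existence parts of the main theorem respectively. Put
\[
\beta_n=\frac1n\sum_{l=0}^{n-1}\gamma_l,\qquad\theta_n=\beta_n/\gamma .
\]

\begin{proposition}\label{approx}
{\rm(i)} For $x\in\M_\mu$, $m\ge0$ and finite $\Lambda\subseteq I$,
\[
\big\|\Pi\big(x-K(1_\Lambda\gamma_mx)\big)\big\|_2\le\osc_m(x)+\|x\|\,\omega_m(1-1_\Lambda)^{1/2}.
\]

{\rm(ii)} For every $s\in I$,
\[
\lim_n\sum_{r,t}g(t)\,m_{st}^r\,h(r)\,|\theta_n(r)-\theta_n(t)|=0 .
\]
\end{proposition}

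\begin{proof}
(i) Let $z\in\h_P$. By (\ref{poisson}), $\phi_0(z^*\circ\Pi K(1_\Lambda\gamma_mx))=\omega_m(z^*1_\Lambda x)$. By (\ref{b}),
\[
|\phi_0(z^*\circ\Pi x)-\omega_m(z^*x)|\le\osc_m(x)\|z\|_2 .
\]
Since $\|z\|_{\omega_m}\le\|z\|_2$, the claim follows from the Cauchy--Schwarz inequality.

(ii) Let $k=K(y)$, $\xi=\varphi(\,\cdot\,hy)$ and $\eta_l=\omega_l(\,\cdot\,k)$. By (\ref{b}) and (\ref{poisson}), both $\|\eta_{m+l}-\eta_mP^l\|$ and $\|(\xi-\eta_m)|_{\h_P}\|$ are at most $\osc_m(k)$. The space $\h_P$ is the annihilator of $\{\eta-\eta P:\eta\in L_1(\G)\}$, so
\[
\limsup_n\Big\|\frac1n\sum_{l<n}\eta P^l\Big\|\le\|\eta|_{\h_P}\|\qquad(\eta\in L_1(\G)).
\]
Taking $\eta=\xi-\eta_m$ and letting $m\to\infty$, we find that $\frac1n\sum_{l<n}(\xi P^l-\eta_l)\to0$ in norm.

Write $y=(f\otimes\id)\Gamma(p_0)$. By (\ref{kappa}) and (\ref{dual}), this average is the functional
\[
x\mapsto\varphi\big(xh\,(f\otimes\id)(W_n)\big)\quad(x\in c_{00}),\qquad W_n=\Gamma(\beta_n)-\kappa(1\otimes\beta_n).
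\]
Let $f$ run through a basis of $\B(H_s)^*$. Then $(\phi_s\otimes\varphi)(X(1\otimes h)W_n)\to0$ uniformly over contractions $X\in\B(H_s)\otimes c_{00}$. On the $r$-isotypic part of $H_s\otimes H_t$, the operator $W_n$ is the scalar $\gamma(r)(\theta_n(r)-\theta_n(t))$. Choosing for $X$ the finite truncations of the sign of $W_n$, we get
\[
\sum_{r,t}d_t^2\,m_{st}^r\,h(t)\gamma(r)\,|\theta_n(r)-\theta_n(t)|\to0 .
\]
By (\ref{fusion}), this is the assertion for $\bar s$, with the letters $r$ and $t$ exchanged.
\end{proof}

We now let $h$ vary, and write $\nu_h=\phi_0\Pi=\lim_n\omega_n$ for the resulting state on $\M_\mu$. We extend this notation to all harmonic functions $h\ge0$ on $I$ by homogeneity. Let $\mathcal C$ be the intersection of $\M_\mu$ with the centre of $\LL$. Its spectrum $\bar I$ is a metrizable compactification of $I$. It contains the functions $K_s$, and (\ref{poisson}) with $z=1$ gives
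\begin{equation}\label{rep}
\nu_h(K_s)=h(s).
\end{equation}

By classical Martin theory \cite[\S24]{W}, the minimal harmonic functions on $I$ with $h(0)=1$ form a Borel set $\operatorname{Min}\subseteq\mathbb R^I$. Moreover, the non-negative harmonic functions are exactly the integrals $\int h'\,dm(h')$, with $m$ a finite measure on $\operatorname{Min}$. For $h\in\operatorname{Min}$, bounded $P$-harmonic functions on $I$ are constant. Hence $\Pi(\mathcal C)=\C1$, and $\nu_h|_{\mathcal C}$ is evaluation at a point $b(h)\in\bar I$. The formula
\[
\nu_h(c)=\lim_n\sum_s\mu^n(s)h(s)c(s)\qquad(c\in\mathcal C)
\]
shows that $b$ is Borel, and that $\nu_h|_{\mathcal C}=b_*m$ when $h=\int h'\,dm(h')$. By (\ref{rep}), $b$ is injective. So $\partial_{\min}=b(\operatorname{Min})$ is a Borel copy in $\bar I$ of the classical minimal boundary.

We say that a positive functional $\lambda$ on $\M_{\Theta(\mu)}$ is \emph{concentrated on the minimal boundary} if the measure $\lambda|_{\mathcal C}$ is carried by $\partial_{\min}$. By the above, this means that $\lambda|_{\mathcal C}=\nu_h|_{\mathcal C}$ for some harmonic $h\ge0$. Such functionals form a face of the positive cone.

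We are ready for the main theorem.

\begin{theorem}\label{main}
Let $\G$ be a discrete quantum group and let $\mu=\sum_t\mu(t)\phi_t$ be generating and transient. Then the formula
\[
T_\lambda(a\Omega,b\Omega)=\lambda(\mathbf K(a,b))\qquad(a,b\in\Pol)
\]
defines an affine bijection between
\begin{itemize}
\item[(a)] the positive functionals $\lambda$ on $\M_{\Theta(\mu)}\cong\G\ltimes_r\M_\mu$ which are concentrated on the minimal boundary, and
\item[(b)] the positive $\Theta(\mu)$-harmonic operators $T$.
\end{itemize}
The inverse maps $T$ to the functional $\lambda^T(x)=\lim_n\Tr(R_nx)$, where $R_n$ is the trace class operator with $\langle R_n\zeta,\zeta\rangle=T[(\nabla\beta_n)^{1/2}\zeta]$ for $\zeta\in\D$.
\end{theorem}

\begin{proof}
For a positive form $T$ define a function $h_T$ on $I$ by
\[
h_T(s)=(\Theta(\phi_s)T)[\Omega]=d_s^{-2}\Tr(T\nabla p_s).
\]
If $h_T=0$ then $T=0$. Whenever $\Theta(\mu)T$ is finite, we have $h_{\Theta(\mu)T}=\Phi_\mu h_T$.

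Put $c^s_{ij}=q_i^2q_j/d_s$. Then $d_s^{-2}\nabla p_s=\sum_{i,j}c^s_{ij}u^s_{ij}p_0u^{s*}_{ij}$, so (\ref{theta}) reads
\begin{equation}\label{thetakraus}
(\Theta(\phi_s)T)[a\Omega]=\sum_{i,j}c^s_{ij}\,T[au^s_{ij}\Omega].
\end{equation}
Evaluating $\Theta(\phi_s)\Theta(\phi_t)=\sum_rm_{st}^r\Theta(\phi_r)$ at $\Omega$, we obtain
\begin{equation}\label{left}
\sum_{i,j}c_{ij}^s\,u_{ij}^s\nabla p_t\,u_{ij}^{s*}=d_t^2\sum_rm_{st}^r\,d_r^{-2}\nabla p_r .
\end{equation}
Multiplying by $\gamma(t)$, summing over $t$ and conjugating by $\mathbf g^{-1/2}$ gives
\[
\sum_{i,j}c^s_{ij}\,Z(u^s_{ij})Z(u^s_{ij})^*=K_s .
\]

\emph{The form $T_\lambda$ is harmonic.} Let $\lambda|_{\mathcal C}=\nu_h|_{\mathcal C}$. The form $T_\lambda$ is clearly positive. By (\ref{thetakraus}) and the last identity,
\[
(\Theta(\phi_s)T_\lambda)[a\Omega]=\lambda\big(Z(a)K_sZ(a)^*\big).
\]
Taking $a=1$ and using (\ref{rep}), we get $h_{T_\lambda}=h$. Since $\sum_s\mu(s)K_s\le1$, the form $T'=T_\lambda-\Theta(\mu)T_\lambda$ is positive. But $h_{T'}=h-\Phi_\mu h=0$, so $T'=0$.

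\emph{Injectivity.} Call a family $x_1,\dots,x_N\in\LL$ a \emph{tensor operator} if there is a unitary representation $U$ of the dual of $\G$ on $\C^N$ such that, for every $t$, the column $((x_j)_t)_j:H_t\to\C^N\otimes H_t$ intertwines $t$ with $U\otimes t$. By Schur's lemma, $\sum_jx_j^*x_j$ is then central.

For fixed $U$, the tensor operators form a linear space which is stable under multiplication by central elements. It is stable under each $\Phi_{\phi_t}$, since $\id\otimes\phi_t$ preserves intertwiners. Hence $K$ maps finitely supported tensor operators to tensor operators for the same $U$. Composing columns shows that the products $x'_ix_j$ of the components of two tensor operators again form one. Finally, $\B(H_t)$ is spanned by the components of the intertwiner $1\otimes v:t\to(t\otimes\bar t)\otimes t$, where $v\in H_{\bar t}\otimes H_t$ is a non-zero invariant vector. Therefore the components of the tensor operators lying in $\M_\mu$ span a dense subalgebra of $\M_\mu$.

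Suppose that $T_\lambda=T_{\lambda'}$. By the first step, $\lambda$ and $\lambda'$ agree on $\mathcal C$ with the same $\nu_h$. If $h=0$ they both vanish, so we may assume $h(0)=1$. Let $(x_j)$ be a tensor operator in $\M_\mu$, and let $\varepsilon>0$. By Proposition \ref{approx}(i), we can choose $m$ and $\Lambda$ so that the tensor operator $x_j'=x_j-K(1_\Lambda\gamma_mx_j)$ satisfies $\sum_j\nu_h(x_j'^*x_j')<\varepsilon^2$. As $\sum_jx_j'^*x_j'\in\mathcal C$, the same bound holds with $\lambda$ or $\lambda'$ in place of $\nu_h$. By Proposition \ref{cross}, $\lambda$ and $\lambda'$ agree on $Z(\Pol)K(c_{00})$. So, by the Cauchy--Schwarz inequality,
\[
|(\lambda-\lambda')(Z(a)x_j)|=|(\lambda-\lambda')(Z(a)x'_j)|\le2\varepsilon\|Z(a)\|\qquad(a\in\Pol).
\]
Thus $\lambda=\lambda'$ on $Z(\Pol)\M_\mu$, whose span is dense.

\emph{Surjectivity.} Let $T\ne0$ be a positive harmonic operator. Then $h=h_T$ is a non-zero harmonic function, and we may assume $h(0)=1$. For a linear map $A$ on $\D$ put $\|A\|_T^2=\sum_\zeta T[A\zeta]$, where $\zeta$ runs over the normalized vectors $u^t_{ij}\Omega$. This quantity satisfies the triangle inequality. By (\ref{theta}) and harmonicity,
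\begin{equation}\label{mean}
\|a\,\theta_n^{1/2}\mathbf g^{1/2}\|_T^2=\|a(\nabla\beta_n)^{1/2}\|_T^2=\frac1n\sum_{l<n}(\Theta(\mu)^lT)[a\Omega]=T[a\Omega].
\end{equation}
For $a=1$ this says that the positive form defining $R_n$ has trace one. So $\lambda_n=\Tr(R_n\,\cdot\,)$ is a state on $\B(\LT)$. On $\mathcal C$ it equals $\frac1n\sum_{l<n}\omega_l$, which tends to $\nu_h$. Also
\begin{equation}\label{lambdan}
\lambda_n(\mathbf K(a,a))=\|(\nabla\beta_n)^{1/2}Z(a)\|_T^2=\|\theta_n^{1/2}a\,\mathbf g^{1/2}\|_T^2 .
\end{equation}

To compare (\ref{mean}) with (\ref{lambdan}), write
\[
[\theta_n^{1/2},u^s_{ij}]\,p_t=\sum_r\big(\theta_n(r)^{1/2}-\theta_n(t)^{1/2}\big)\,p_ru_{ij}^sp_t .
\]
This sum has at most $d_s^2$ non-zero terms. The Cauchy--Schwarz inequality and (\ref{left}) yield
\begin{align*}
\sum_{i,j}c^s_{ij}&\,\big\|[\theta_n^{1/2},u^s_{ij}]\,\mathbf g^{1/2}\big\|_T^2\\
&\le d_s^2\sum_{r,t}|\theta_n(r)-\theta_n(t)|\,\gamma(t)\sum_{i,j}c_{ij}^s\Tr\big(T\,p_ru^s_{ij}\nabla p_tu_{ij}^{s*}p_r\big)\\
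&=d_s^2\sum_{r,t}|\theta_n(r)-\theta_n(t)|\,g(t)\,m_{st}^r\,h(r).
\end{align*}
This tends to $0$ by Proposition \ref{approx}(ii). By linearity, $\|[\theta_n^{1/2},a]\,\mathbf g^{1/2}\|_T\to0$ for all $a\in\Pol$. Therefore $\lambda_n(\mathbf K(a,a))\to T[a\Omega]$.

So every weak* cluster point $\lambda$ of $(\lambda_n)$ on $\M_{\Theta(\mu)}$ is concentrated on the minimal boundary and satisfies $T_\lambda=T$. By injectivity there is only one such cluster point, and the whole sequence converges.
\end{proof}

The next statement locates the bounded theory inside Theorem \ref{main}.

\begin{corollary}\label{bounded}
Suppose in addition that $\mu$ is a state.
\begin{itemize}
\item[(i)] The strong limit $\tilde\Pi(x)=\lim_n\Theta(\mu)^n(x)$ exists for all $x\in\M_{\Theta(\mu)}$. It defines a $*$-homomorphism from $\G\ltimes_r\M_\mu$ onto a weak* dense subalgebra of $\h_{\Theta(\mu)}$.
\item[(ii)] The identity operator corresponds to the state $\lambda^1=\langle\tilde\Pi(\,\cdot\,)\Omega,\Omega\rangle$, and the GNS representations of $\lambda^1$ and $\nu_1$ satisfy
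\[
\h_{\Theta(\mu)}\cong\pi_{\lambda^1}(\G\ltimes_r\M_\mu)''\cong\G\ltimes\pi_{\nu_1}(\M_\mu)''.
\]
\item[(iii)] A positive harmonic operator $T$ is bounded, with $\|T\|\le c$, if and only if $\lambda^T\le c\lambda^1$.
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem \ref{conv} with $h=1$. For $a\in\Pol$ and $x\in\M_\mu$ we have $\Theta(\mu)^n(ax)\to a\Pi(x)$, so $\tilde\Pi$ exists. It is a unital completely positive map into $\h_{\Theta(\mu)}$ whose multiplicative domain contains $\Pol$ and $\M_\mu$. Hence it is a $*$-homomorphism. The weak* closure of its range contains $L_\infty(\hat\G)$ and $\h_\mu$, which generate $\h_{\Theta(\mu)}$ by the main theorem of \cite{KNR}. This proves (i).

For $T=1$ we have $R_n=\nabla\beta_n$, and (\ref{theta}) gives the formula for $\lambda^1$. The vector state of $\Omega$ is faithful on $\h_{\Theta(\mu)}$, since a positive harmonic $T$ with $h_T(0)=0$ vanishes. So (ii) follows from (i), Theorem \ref{conv} and (\ref{knr}).

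For (iii), note that the bijection of Theorem \ref{main} is additive and that its domain is a face.
\end{proof}

By the commutant Radon--Nikodym theorem, the positive functionals dominated by multiples of $\lambda^1$ correspond to the positive elements of the commutant of $\G\ltimes\h_\mu$ in standard form. The modular conjugation identifies these with the positive elements of $\G\ltimes\h_\mu$. So, restricted to bounded operators, Theorem \ref{main} returns (\ref{knr}) as an isomorphism of ordered spaces. The unbounded operators account for all the remaining functionals on the minimal boundary. In particular, the extreme rays of the cone of positive harmonic operators correspond to the pure states of $\G\ltimes_r\M_\mu$ that are concentrated on the minimal boundary.

Since the mass of $\mu$ is arbitrary, Theorem \ref{main} also describes eigenoperators. Let $\mu$ be any generating state of the form $\sum_t\mu(t)\phi_t$, and let $\rho_0=\limsup_n\mu^n(0)^{1/n}$. For $\rho>\rho_0$ the measure $\mu/\rho$ is transient, and the theorem gives all positive solutions of $\Theta(\mu)T=\rho T$. For $\rho<\rho_0$ there is no non-zero positive solution, because $\rho^nh_T(0)\ge\mu^n(0)h_T(0)$. The critical value $\rho_0$ is covered whenever $\mu/\rho_0$ is transient.

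Finally, we point out where the restriction on $\mu$ enters. For combinations of quantum traces, the Green density $\gamma$ is central and the identities (\ref{kraus}) hold edge by edge. Both facts can fail for other states. We do not know a form of Theorem \ref{main} for such states, or for non-discrete quantum groups.

\begin{thebibliography}{99}

\bibitem{AKT} M. Anoussis, A. Katavolos and I. G. Todorov, \textit{Bimodules over $VN(G)$, harmonic operators and the non-commutative Poisson boundary}, Studia Math. \textbf{249} (2019), 193--213.

\bibitem{B} P. Biane, \textit{Th\'eor\`eme de Ney--Spitzer sur le dual de $SU(2)$}, Trans. Amer. Math. Soc. \textbf{345} (1994), 179--194.

\bibitem{CDK} J. Crann, J. De Ro and J. Krajczok, \textit{Actions of quantum groups on dual operator spaces and their crossed products}, preprint (2026), arXiv:2609.02822.

\bibitem{Hunt} G. A. Hunt, \textit{Markoff chains and Martin boundaries}, Illinois J. Math. \textbf{4} (1960), 313--340.

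\bibitem{I} M. Izumi, \textit{Non-commutative Poisson boundaries and compact quantum group actions}, Adv. Math. \textbf{169} (2002), 1--57.

\bibitem{II} M. Izumi, \textit{Non-commutative Poisson boundaries}, in: Discrete geometric analysis, Contemp. Math. \textbf{347}, Amer. Math. Soc., 2004, 69--81.

\bibitem{JN} W. Jaworski and M. Neufang, \textit{The Choquet--Deny equation in a Banach space}, Canad. J. Math. \textbf{59} (2007), 795--827.

\bibitem{J} B. P. A. Jordans, \textit{Convergence to the boundary for random walks on discrete quantum groups and monoidal categories}, M\"unster J. Math. \textbf{10} (2017), 287--365.

\bibitem{JNR} M. Junge, M. Neufang and Z.-J. Ruan, \textit{A representation theorem for locally compact quantum groups}, Int. J. Math. \textbf{20} (2009), 377--400.

\bibitem{KNR} M. Kalantar, M. Neufang and Z.-J. Ruan, \textit{Realization of quantum group Poisson boundaries as crossed products}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1267--1275.

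\bibitem{MN} S. Malacarne and S. Neshveyev, \textit{Martin boundaries of the duals of free unitary quantum groups}, Compos. Math. \textbf{155} (2019), 1171--1193.

\bibitem{NT} S. Neshveyev and L. Tuset, \textit{The Martin boundary of a discrete quantum group}, J. Reine Angew. Math. \textbf{568} (2004), 23--70.

\bibitem{NTbook} S. Neshveyev and L. Tuset, \textit{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es \textbf{20}, Soc. Math. France, 2013.

\bibitem{PX} G. Pisier and Q. Xu, \textit{The strong $p$-variation of martingales and orthogonal series}, Probab. Theory Related Fields \textbf{77} (1988), 497--514.

\bibitem{SS} P. Salmi and A. Skalski, \textit{Actions of locally compact (quantum) groups on ternary rings of operators, their crossed products, and generalized Poisson boundaries}, Kyoto J. Math. \textbf{57} (2017), 667--691.

\bibitem{VV} S. Vaes and N. Vander Vennet, \textit{Identification of the Poisson and Martin boundaries of orthogonal discrete quantum groups}, J. Inst. Math. Jussieu \textbf{7} (2008), 391--412.

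\bibitem{VVe} S. Vaes and R. Vergnioux, \textit{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\bibitem{W} W. Woess, \textit{Random walks on infinite graphs and groups}, Cambridge Tracts in Math. \textbf{138}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
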